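# The Higgs-gluon form factor at four loops in QCD with a light massive quark flavor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Higgs-gluon form factor with two massive quark flavors from three to four loops in the region $m_b\ll m_H,m_t$. At leading power and for any $m_t/m_H$, we express it through the form factor with a massless bottom quark, including all logarithms of $m_b$ and the constant term. This requires the mass factorization coefficient for two gluons at three loops, one order beyond existing results. We relate it to a known operator matrix element and to the decoupling coefficient of a lightlike Wilson loop, which we compute analytically.

## 1 Introduction

Gluon fusion is the main source of Higgs bosons at the LHC, and quark masses matter at the precision now required for its cross section. The virtual corrections are encoded in the Higgs-gluon form factor.

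With one massive flavor, the form factor is known for any mass at three loops [1] and as a large-mass expansion at four loops [2]. Niggetiedt and Usovitsch [3] added a second massive flavor at three loops, and the top-bottom interference is now known at NNLO [4]. They found that a bottom loop which does not couple to the Higgs boson produces unsuppressed logarithms of $m_b$. A calculation at N³LO in the four-flavor scheme needs these unsuppressed terms at four loops.

Such terms factorize from the massless amplitude [5–7]. For external gluons the factor is known at two loops [8,9]. At three loops, the high-energy limit of the heavy-quark form factor is available [10], but it contains a different collinear factor. To our knowledge, the three-loop factor for gluons has not been determined.

In this paper we compute it, and with it the leading-power bottom-mass dependence of the four-loop form factor. We compare a form factor, a parton distribution and a lightlike rectangular Wilson loop [11]. Falcioni, Gardi and Milloy [12] used this comparison to relate anomalous dimensions in massless QCD. We apply it to finite matching coefficients at a quark threshold.

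Sect. 2 fixes the notation and states the published input. Sect. 3 contains the calculation, Sect. 4 the results and checks, and Sect. 5 our conclusions.

## 2 Notation and definitions

We follow Ref. [3]. There are $n_l$ massless flavors, both quark masses are renormalized on shell, and $\alpha_s=\alpha_s^{(n_l)}(\mu)$. After $\overline{\rm MS}$ subtraction of infrared poles, the amplitude is proportional to $\alpha_s\mathcal C$, where

$$\mathcal C=\sum_{n\ge0}\Big(\frac{\alpha_s}{\pi}\Big)^n\mathcal C^{(n)}(x,y),\qquad x=\frac{m_t^2}{m_H^2},\qquad y=\frac{m_b^2}{m_H^2}.\tag{2.1}$$

The four-loop term is $\mathcal C^{(3)}$. We write $Q^2=-m_H^2-i0$ and $L=\ln(m_b^2/Q^2)=\ln y+i\pi$.

Let $\mathcal C_0(x)$ be the same quantity with a massless bottom quark, expanded in $\alpha_s'=\alpha_s^{(n_l+1)}(\mu)$. We use the established factorization [5–9]

$$\alpha_s\,\mathcal C(x,y)=\mathcal K\,\alpha_s'\,\mathcal C_0(x)+\text{power corrections in }m_b.\tag{2.2}$$

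The factor $\mathcal K$ is independent of $m_t$, and $\ln\mathcal K$ is linear in $\ln Q^2$.

The second input is the operator matrix element $A_{gg}(N)$, which matches gluon distributions across the bottom threshold. At large $N$ its logarithm is linear in $\ln(Ne^{\gamma_E})$, with constant term $\ln A_\delta$. We take it from Eqs. (2.6) and (4.6) of Ref. [13], with the large-$N$ limit of the two-loop terms of Ref. [14]. For $\mu=m_b$ and $a=\alpha_s'/(4\pi)$,

$$\begin{aligned}\ln A_\delta={}&a^2T_F\big(\tfrac{10}9C_A-15C_F\big)+a^3T_F\Big\{C_F^2\big[-\tfrac{77}9+(128\ln2-80)\zeta_2-\tfrac13\zeta_3\big]\\
&+C_A^2\big[\tfrac{26923}{324}+\tfrac{1364}{27}\zeta_2+\tfrac{20435}{216}\zeta_3-\tfrac{3778}{27}\zeta_4+16\zeta_2\zeta_3-\tfrac{304}9\zeta_5+\tfrac{32}3B_4\big]\\
&+C_AC_F\big[-\tfrac{5837}{81}+(\tfrac{176}3-64\ln2)\zeta_2-\tfrac{2425}{12}\zeta_3+\tfrac{128}3\zeta_4-\tfrac{64}3B_4\big]\\
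&+C_AT_F\big[\tfrac{283}{15}+\tfrac{32}{27}\zeta_2-\tfrac{291}{10}\zeta_3+n_l(\tfrac{64}{27}\zeta_2-\tfrac{310}{27})\big]\\
&+C_FT_F\big[\tfrac{5560}{81}-\tfrac{128}3\zeta_2-7\zeta_3+n_l(\tfrac{1244}{81}+\tfrac{64}3\zeta_2)\big]\Big\},\end{aligned}\tag{2.3}$$

where $B_4=16\,{\rm Li}_4(\tfrac12)+\tfrac23\ln^42-4\zeta_2\ln^22-\tfrac{13}2\zeta_4$.

We work in $d=4-2\varepsilon$ dimensions with Euclidean Feynman rules, bare coupling $a_0=g_0^2/(4\pi)^{d/2}$, and $\int_k=\int d^dk/\pi^{d/2}$. The unit of mass is $m\equiv m_b$. We write $\bar z=1-z$ for fractions, and ${\rm B}$, ${\rm B}_z$ for the complete and incomplete Beta functions.

## 3 Calculation

**Reduction to a Wilson loop.** Take lightlike vectors with $n\cdot\bar n=2$ and an adjoint Wilson loop along the rectangle with sides $\ell_1n$ and $\ell_2\bar n$. For $m^2\ell_1\ell_2\gg1$, its expectation value equals that of the $n_l$-flavor theory times a coefficient $W$.

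The quantities $\mathcal K$, $A_{gg}(N\to\infty)$ and $W$ all arise from modes of virtuality $m^2$. Separating these modes in rapidity [7,8] gives three kinds of factors:

- $J$ for each energetic gluon;
- $S$ for each cusp between lightlike lines;
- $\Sigma(\ell)$ for each finite lightlike segment.

At large $N$, the gluon distribution contains two cusps joined by a segment of length $N/Q$ [15]. Taking $Q^2>0$ for the moment, we have up to phases

$$\mathcal K=J^2S,\qquad A_{gg}=J^2S^2\,\Sigma(N/Q),\qquad W=S^4\,\Sigma(\ell_1)^2\,\Sigma(\ell_2)^2.\tag{3.1}$$

Thus $\mathcal K^4|W|=A_{gg}^4$ for $\ell_1=\ell_2=N/Q$. No rapidity regulator remains in this identity. Comparing the constant terms in $\ln(Ne^{\gamma_E})$ gives

$$\ln\mathcal K=\ln A_\delta+\Delta,\qquad \Delta=-\tfrac14\ln|W|\quad\text{at}\quad\Lambda\equiv e^{\gamma_E}\ell_1\ell_2=\frac{e^{-\gamma_E}}{Q^2}.\tag{3.2}$$

**Integration along the contour.** By non-abelian exponentiation [16], $\ln W$ is a sum of webs. We evaluate them in Feynman gauge, expanding for large $\Lambda$ at fixed Schwinger parameters. Webs without a bottom loop are then scaleless.

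Write a dressed propagator as $f(K^2)/K^2=\int db\,\phi(b)e^{-bK^2}$, and label points on the contour by $\lambda n+\tau\bar n$. Each corner gives $\int d\lambda\,d\tau\,e^{-\lambda\tau/b}\to b\ln(\Lambda/b)$. One-gluon exchange therefore adds $2a_0C_A\int db\,b^{\varepsilon-1}\phi(b)\ln(\Lambda/b)$ to $\Delta$. We define

$$\mathcal Mf=\int_0^\infty db\,b^{\omega-1}\phi(b)=\int_0^\infty\frac{dK^2\,f(K^2)}{\Gamma(1-\omega)(K^2)^{1+\omega}},\qquad\kappa=\varepsilon+\omega,\qquad\sigma=2\varepsilon+\omega,\tag{3.3}$$

and bring every web to the form

$$\Delta_{\rm bare}=-2a_0C_A\big[E\ln Q^2+F\big]_{\omega=\varepsilon},\qquad F=(\partial_\omega+\gamma_E)E-H.\tag{3.4}$$

One-gluon exchange has $E=\mathcal Mf$ and $H=0$. The color decomposition is

$$E=a_0T_FE_1+a_0^2T_F(C_AE_A+C_FE_F+T_Fn_lE_l+T_FE_h),\qquad H=a_0^2T_FC_AH_A,$$

and $F$ is decomposed like $E$. In units of $a_0T_F$, the bottom bubble is $\Pi=-8P_1$, where

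$$P_j(k^2)=\Gamma(\varepsilon)\int_0^1dv\,(v\bar v)^j(m^2+v\bar vk^2)^{-\varepsilon}.$$

It gives $E_1=8\Gamma(\kappa){\rm B}(2+\omega,2+\omega)/\omega$. We drop the longitudinal part of a bubble insertion, which amounts to a change of gauge. We also abbreviate

$$g_j={\rm B}(1+j+\kappa,1+j+\kappa),\qquad\mathcal N=\frac{8\Gamma(\sigma)g_1}{\kappa},\qquad G_1=\frac{\Gamma(1+\omega)\Gamma(1-\varepsilon)}{\Gamma(1+\omega-\varepsilon)}.$$

Two crossed gluons at adjacent corners give $\zeta_2b_1b_2$, which is scaleless because one of them is undressed. At a common corner they give, with $p_i=\lambda_i\tau_i$,

$$\frac12\int dp_1dp_2\,e^{-p_1/b_1-p_2/b_2}\ln^2\frac{\ell_1\ell_2}{\max(p_1,p_2)}.$$

Integrating over the undressed gluon leaves

$$-\frac{\Gamma(1+\varepsilon)\Gamma(1-\varepsilon)}{\varepsilon^2}\,b^{1+\varepsilon}\Big[\ln\frac\Lambda b+\frac1\varepsilon-\psi(1+\varepsilon)-\gamma_E\Big].$$

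With the color factor $-C_A^2/2$ and two positions of the bubble, this is reproduced by adding $E_X=-2\mathcal NG_1/(\varepsilon\omega)$ to $E_A$.

For three gluons meeting at a vertex, let $U=b_1b_2+b_2b_3+b_3b_1$ and $c_i=b_i/U$. If gluons 1 and 2 are polarized along $n$, the vertex acts as $\partial_{\lambda_1}-\partial_{\lambda_2}$ on $\exp(-c_3\lambda_{12}\tau_{12}-c_2\lambda_{13}\tau_{13}-c_1\lambda_{23}\tau_{23})$. After the contour integrations and a relabeling, the contribution to $\Delta$ is

$$-2a_0^2C_A^2\int\frac{d^3b}{U^{2-\varepsilon}}\Big\{\Big[\frac{\ln(c_1\Lambda)}{c_1}-\frac{2\ln((c_1+c_2)\Lambda)}{c_1+c_2}+\frac{\ln(1+c_2/c_1)}{c_2}\Big]+\frac{\ln(1+c_2/c_1)}{c_2}\Big\}.\tag{3.5}$$

The square bracket comes from two gluons on one side, and the last term from three different sides.

Now set $z=b_1/(b_1+b_2)$, $b=U/(b_1+b_2)$ and $t=1-2z$. Eq. (3.5) takes the form (3.4), with

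$$\{E,H\}=a_0C_A\,\mathcal M\int_{k_1}\frac{\{I_E,I_H\}}{k_1^2k_2^2},\qquad I_E=-\frac{tV}{2z\bar z},\qquad I_H=-\frac{V}{2z\bar z}\ln\frac z{\bar z}+V'\,\frac{\ln z}{\bar z}.\tag{3.6}$$

Here $k_1+k_2+k_3=0$, $K^2=k_3^2$, and $z$ is the light-cone momentum fraction of gluon 2. The tree vertex has $V=t$ and $V'=1$.

**The bottom loop.** Bubble insertions multiply the integrands in Eq. (3.6) by $\Pi_1+\Pi_2+\Pi_3$, where $\Pi_i=\Pi(k_i^2)$.

For the quark triangle, let $k_1=q_2-q_3$ and cyclically, $D_i=q_i^2+m^2$, and $\langle p\rangle=\int_qp/(D_1D_2D_3)$. The Schwinger parameter of $D_i$ is $T\alpha_i$, with $\sum\alpha_i=1$. The correction to the vertex $\delta_{\mu\nu}(k_1-k_2)_\rho+{\rm cyclic}$ is

$$-\big\langle{\rm tr}\,\gamma_\mu(\gamma\!\cdot\!q_3+im)\gamma_\nu(\gamma\!\cdot\!q_1+im)\gamma_\rho(\gamma\!\cdot\!q_2+im)\big\rangle.\tag{3.7}$$

With $n\cdot k_3=-1$, the components $n\cdot q_{1,2,3}$ are $-v$, $\bar v$ and $\delta=z-v$. In parameter space, $v=\alpha_2+\alpha_3z$ and $\delta=\alpha_1z-\alpha_2\bar z$.

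If gluons 1 and 2 end on the same side, the subgraph is a combination of $n^\rho$ and $k_3^\rho$. The $k_3^\rho$ part is a total derivative along the contour. Its endpoint terms have all three gluons on one light ray and vanish. Contracting with $k_3$, by the Ward identity, and with $n$ fixes the $n^\rho$ part. The correction to $V$ is

$$V_q=z^2\Pi_2-\bar z^2\Pi_1+16K^2\langle v\bar v\delta\rangle.\tag{3.8}$$

For three different sides, put gluons 2 and 3 on the parallel ones. Each term of Eq. (3.7) cancels at least one of their eikonal denominators, and terms that cancel both vanish. By symmetry we may therefore set $n\cdot k_3=0$ in the trace. With $\chi=(2\alpha_3-1)\bar v-\alpha_3\bar z$, the part cubic in the gluon momenta replaces $\ln z/\bar z$ by $4\alpha_3(b_1+b_2)^{-1}\partial_z(\chi\ln z/\bar z)$. Integrating by parts in $z$ gives

$$V_q'=2P_0(k_2^2)-4\Big\langle\frac{4\alpha_3-1}T+\alpha_3k_1^2+\alpha_3\chi(k_1^2-k_2^2-tK^2)\Big\rangle.$$

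Total derivatives in the quark parameters yield

$$\begin{aligned}\langle\alpha_3\chi(k_1^2-k_2^2)\rangle&=\Big\langle(\alpha_2-\alpha_1)\chi K^2+\frac{1-2\alpha_3}T\Big\rangle+2\bar zP_1(k_1^2)+2zP_1(k_2^2)-\tfrac12P_0(k_2^2),\\
P_0(k_2^2)&=\Big\langle\frac{2-2\varepsilon}T+2m^2+\alpha_3k_1^2+\alpha_1K^2\Big\rangle.\end{aligned}$$

Hence

$$V_q'=\bar z\Pi_1+z\Pi_2+8\Big\langle\frac{1-\varepsilon-\alpha_3}T+m^2+K^2\bar v\,[v+\alpha_3(z-2v)]\Big\rangle.\tag{3.9}$$

It remains to include the gluon self-energy, which we project with $n^\mu n^\nu$. At one loop, gluons add $p_g=2+z\bar z-(1-\varepsilon)t^2$ to $I_E$, and ghosts add $-z\bar z$. Bubble insertions and the triangle then give

$$2(p_g-z\bar z)\Pi_3+p_g(\Pi_1+\Pi_2)+\big(2\Pi_3-\bar z^2\Pi_1-z^2\Pi_2\big)+\langle t\,\Theta_1+\Theta_2\rangle.$$

The third term is the Ward identity applied to the longitudinal parts of the tree vertex. The other parts of that vertex give the traces

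$$\begin{aligned}\Theta_1&=-4(1-\varepsilon)\big[\bar zD_1-zD_2+(1-2v)D_3+vk_1^2-\bar vk_2^2+\delta K^2\big]-8m^2(1-2v),\\
\Theta_2&=8\big[\delta\,(D_1-D_2+(1-2v)K^2)+\bar vD_1+vD_2+D_3-vk_1^2-\bar vk_2^2\big].\end{aligned}$$

A gluon exchanged within the quark loop gives $C_F-C_A/2$ times the abelian vacuum polarization, plus $C_A/2$ times the two graphs with a quark self-energy. These two graphs add

$$16k_2^2\big\langle v\,[(1-\varepsilon)\delta+2m^2(\bar v+(1-\varepsilon)\bar z)/D_2]\big\rangle$$

to $I_E$. Their mass counterterm adds

$$E_m=\frac{8(3-2\varepsilon)}{\omega(1-2\varepsilon)}\,\Gamma(\varepsilon)\Gamma(1+\kappa){\rm B}(2+\omega,2+\omega)$$

to $E_A$. Using the mirror symmetry $1\leftrightarrow2$, $z\leftrightarrow\bar z$, $v\leftrightarrow\bar v$, the sum of all terms is

$$\begin{aligned}E_A={}&E_X+E_m-\tfrac12E_F+\mathcal M\int_{k_1}\frac1{k_1^2k_2^2}\Big\{\Big[8-2(1-\varepsilon)t^2-\frac1{2z\bar z}\Big]\Pi_3\\
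&+\Big[7-4z^2-2(1-\varepsilon)t^2-\frac1z\Big]\Pi_2+8P_0(K^2)+8(1-\varepsilon)tzP_0(k_2^2)\\
&+\Big\langle K^2\delta\Big[4(1+\varepsilon)t+16\delta-\frac{8tv\bar v}{z\bar z}\Big]-8m^2t(1-2v)\Big\rangle\\
&+8k_2^2\Big\langle(1-\varepsilon)(t\bar v+2v\delta)-2\bar v+\frac{4m^2v(\bar v+(1-\varepsilon)\bar z)}{D_2}\Big\rangle\Big\}.\end{aligned}\tag{3.10}$$

The coefficient $H_A$ follows from Eq. (3.6) with $V=t\sum_i\Pi_i+V_q$ and $V'=\sum_i\Pi_i+V_q'$.

**The loop integrals.** Let $p$ be homogeneous of degree $j$ in $\alpha_1,\alpha_2$, with $\alpha_3$ eliminated. Integrate over the overall scale and substitute $\eta=1-T\alpha_1\alpha_2/b$. The term $K^2\langle p\rangle$ becomes

$$\Gamma(\sigma)\int_0^1dz\,(z\bar z)^{-\varepsilon}\int_0^1d\eta\,\eta^{\varepsilon-1}\bar\eta^{-\kappa}\int_\triangle d\alpha_1d\alpha_2\,(\alpha_1\alpha_2)^{\kappa-1}p,$$

where $\triangle$ has the corners $(1,0)$, $(0,1)$ and $\bar\eta(\bar z,z)$. By Euler's theorem the last integrand is a divergence, so only the edges contribute. This is a parametric form of the triangle rule [17].

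The other terms are treated in the same way. Omitting $\Gamma(\sigma)\int_0^1dz$ and writing $\varphi={\rm B}(\varepsilon,1-\kappa)(z\bar z)^{-\varepsilon}$, we find

$$\begin{aligned}K^2\langle p\rangle&\to\frac1{2\kappa+j}\Big\{\varphi\int_0^1dv\,(v\bar v)^{\kappa-1}p|_{\alpha_3=0}-\big(\mathcal D[p]+{\rm mirror}\big)\Big\},\\
\langle p/T\rangle&\to\frac{-1}{2\kappa+j+2}\Big\{\frac\varphi\kappa\int_0^1dv\,(v\bar v)^{\kappa}p|_{\alpha_3=0}-\frac1\omega\big(\mathcal D[\alpha_1vp]+{\rm mirror}\big)\Big\},\\
k_2^2\langle p\rangle&\to-\frac{\mathcal D[vp]}\omega,\qquad P_j(K^2)\to-\frac{g_j}\kappa\varphi,\qquad P_j(k_2^2)\to\frac{g_j}{\kappa\omega}z^\omega\bar z^{-\varepsilon}.\end{aligned}\tag{3.11}$$

Masses in numerators are replaced by $m^2\to\sigma/T$ and $m^2/D_2\to\sigma\alpha_2$. On the edge described by $\mathcal D$ we have $\alpha_3=\xi/\bar z$ and $\alpha_1=1-v-\xi$, and

$$\begin{aligned}\mathcal D[v^i\xi^j]&=\bar z^{-2\varepsilon}\int dv\,d\xi\;v^{\omega+i-1}\xi^{\varepsilon+j-1}\alpha_1^{\kappa-1}\,\theta\Big(v<z<\frac v{v+\xi}\Big)\\
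&=\bar z^{-2\varepsilon}\big[{\rm B}(\varepsilon+j,\kappa){\rm B}_z(\omega+i,\sigma+j)-{\rm B}(\kappa+i+j,\kappa){\rm B}_z(\omega+i,\varepsilon+j)\big].\end{aligned}\tag{3.12}$$

Powers of $\bar z$ now integrate to Gamma functions. Integration by parts reduces the remaining terms to

$$\int_0^1\frac{dz}z\,\bar z^{-2\varepsilon}\,{\rm B}_z(1+\omega,\nu)\,\{1,\ \ln z,\ \ln\bar z\},\qquad\nu=\sigma,\ \varepsilon,\tag{3.13}$$

whose Taylor coefficients are multiple zeta values. Appendix A lists these coefficients and the closed forms of $E_A$ and $H_A$. It also evaluates $E_F$, $E_l$ and $E_h$, which involve only vacuum polarizations. Expanding at $\omega=\varepsilon$ gives

$$\begin{aligned}\frac{E_A+\frac12E_F}{\Gamma^3(1+\varepsilon)}={}&\frac{44}{27\varepsilon^3}+\frac{\frac{62}{81}-\frac89\zeta_2}{\varepsilon^2}+\frac{\frac{886}{81}+\frac{80}{27}\zeta_2-\frac{32}9\zeta_3}{\varepsilon}-\tfrac{18536}{729}-\tfrac{824}{81}\zeta_2+\tfrac{16}9\zeta_3+\tfrac{52}3\zeta_4,\\
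\frac92\,\frac{F_A+\frac12F_F}{\Gamma^3(1+\varepsilon)}={}&-\frac{55}{9\varepsilon^4}-\frac{\frac{583}{27}-\frac{10}3\zeta_2}{\varepsilon^3}+\frac{\frac{131}{54}-\frac{40}9\zeta_2+\frac{58}3\zeta_3}{\varepsilon^2}-\frac{\frac{110827}{486}+\frac{206}{27}\zeta_2-16\zeta_3-25\zeta_4}{\varepsilon}\\
&+\tfrac{724792}{729}+\tfrac{9398}{81}\zeta_2+\tfrac{782}{27}\zeta_3-\tfrac{892}3\zeta_4-268\zeta_5-\tfrac{80}3\zeta_2\zeta_3.\end{aligned}\tag{3.14}$$

**Renormalization.** The renormalized coefficient is

$$\Delta=\Delta_{\rm bare}+\ln Z(a,n_l+1)-\ln Z(a_l,n_l),\qquad\frac{d\ln Z}{d\ln\mu}=-C_A\gamma_{\rm cusp}\ln\frac{Q^2}{\mu^2}-\gamma^W.\tag{3.15}$$

Here $\ln Z$ consists of pure poles and $a_l=\alpha_s/(4\pi)$. The three-loop anomalous dimensions are those of Refs. [18,19], rescaled to the adjoint representation.

The two couplings must be related in $d$ dimensions [20,21]. At $\mu=m$,

$$\frac1{a_l}-\frac1a=\frac43T_F\Big[e^{\gamma_E\varepsilon}\Gamma(\varepsilon)-\frac1\varepsilon\Big]+aT_F\Big[e^{2\gamma_E\varepsilon}\Gamma^2(\varepsilon)(C_Fp_F+C_Ap_A)-\frac{6C_F+10C_A}{3\varepsilon}\Big],\tag{3.16}$$

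$$p_F=\frac{4\varepsilon(1+7\varepsilon-4\varepsilon^3)}{(2-\varepsilon)(1-4\varepsilon^2)},\qquad p_A=\frac{2\varepsilon(10+11\varepsilon-4\varepsilon^2-4\varepsilon^3)}{(2-\varepsilon)(1+2\varepsilon)(3+2\varepsilon)}.$$

## 4 Results

At $\mu=m_b$, the factor in Eq. (2.2) is

$$\boxed{\ \ln\mathcal K=\ln A_\delta+2C_AT_F\big[a^2(e_2L-f_2)+a^3(e_3L-f_3)\big]+\mathcal O(a^4).\ }\tag{4.1}$$

The two-loop coefficients are $e_2=\frac{56}{27}$ and $f_2=-\frac{164}{27}+\frac59\zeta_2+\frac{14}9\zeta_3$. At three loops,

$$\begin{aligned}e_3={}&C_A\big(\tfrac{8863}{729}-\tfrac{824}{81}\zeta_2-15\zeta_3+\tfrac{88}3\zeta_4-\tfrac83B_4\big)+C_F\big(-\tfrac{2377}{54}+\tfrac{302}9\zeta_3-24\zeta_4+\tfrac{16}3B_4\big)\\
&+T_Fn_l\big(\tfrac{6016}{729}-\tfrac{128}{27}\zeta_3\big)+T_F\big(-\tfrac{3016}{729}+\tfrac{224}{27}\zeta_3\big),\end{aligned}\tag{4.2}$$

$$\begin{aligned}f_3={}&C_A\big(\tfrac{201653}{6561}+\tfrac{21973}{729}\zeta_2+\tfrac{7555}{162}\zeta_3-\tfrac{254}{27}\zeta_4-\tfrac{160}3\zeta_5-\tfrac{28}9\zeta_2\zeta_3+\tfrac13B_4-\tfrac23I_5\big)\\
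&+C_F\big(\tfrac{112549}{972}-\tfrac{40}9\zeta_2-\tfrac{3391}{81}\zeta_3-\tfrac{544}9\zeta_4-\tfrac{112}9\zeta_5-\tfrac83\zeta_2\zeta_3-\tfrac23B_4+\tfrac43I_5\big)\\
&+T_Fn_l\big(-\tfrac{325504}{6561}+\tfrac{16}{81}\zeta_2+\tfrac{3040}{243}\zeta_3+\tfrac{472}{27}\zeta_4\big)+T_F\big(\tfrac{78052}{6561}+\tfrac8{81}\zeta_2-\tfrac{2800}{243}\zeta_3-\tfrac{340}{27}\zeta_4\big).\end{aligned}\tag{4.3}$$

The constant $I_5\approx69.508$ is defined in Eq. (A.5). By Eq. (3.1), $e_3$ is also implicit in the large-$N$ limit of $A_{gg}$. The constant $f_3$ cannot be obtained from $A_{gg}$ or from the renormalization group.

For SU(3) and $\mu=m_b$, the on-shell decoupling relation [20] gives

$$\ln\frac{\mathcal K\alpha_s'}{\alpha_s}=a^2(6.2044+6.2222L)+a^3\big[-16.300+17.324n_l+(-22.908+3.8306n_l)L\big].\tag{4.4}$$

Other scales follow from $d\ln\mathcal K/d\ln\mu=\Gamma_g^{(n_l)}-\Gamma_g^{(n_l+1)}$, where $\Gamma_g=C_A\gamma_{\rm cusp}\ln(Q^2/\mu^2)+2\gamma^g$ [18]. For $n_l=4$ and $\mu^2=Q^2$, the four-loop form factor is

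$$\begin{aligned}\mathcal C^{(3)}(x,y)={}&\mathcal C_0^{(3)}(x)-\tfrac13L\,\mathcal C_0^{(2)}(x)+\big(0.6794-0.3445L+0.2361L^2+0.04167L^3\big)\,\mathcal C_0^{(1)}(x)\\
&+\big(0.8281+0.6024L+0.2129L^2-0.2369L^3-0.09028L^4\big)\,\mathcal C_0^{(0)}(x),\end{aligned}\tag{4.5}$$

up to terms that vanish as $y\to0$. This relation holds for every $x$. The coefficients $\mathcal C_0^{(n)}$ with $n\le2$ are known for all $x$ [1], and $\mathcal C_0^{(3)}$ is known as an expansion in $1/x$ [2]. For the physical mass hierarchy, Eq. (4.5) therefore contains no unknown quantity.

We have made the following checks.

1. All poles cancel in Eq. (3.15), separately for each color factor. The calculation thus reproduces the flavor dependence of the three-loop $\gamma_{\rm cusp}$ and $\gamma^W$, neither of which enters the bare result.

2. One order lower and for $x\to\infty$, Eqs. (2.2) and (4.1) give
$$\mathcal C_{tb}^{(2)}=\tfrac1{72}L^3+\tfrac5{72}L^2-0.072263L-\tfrac19(\ln x+i\pi)-1.40857.$$
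This agrees with the leading term of Eq. (4.1) of Ref. [3], including its constant $-2.09396-1.00673i$. It tests Eq. (3.2) against a direct calculation.

3. The coefficient of $1/(1-z)_+$ in the three-loop $A_{gg}$ must equal $4C_AT_Fe_3$. We compared its $n_l$ term, $C_AT_F^2n_l(\frac{24064}{729}-\frac{512}{27}\zeta_3)$, with Refs. [22,23], using Casimir scaling, and found agreement.

4. The pole of $E_A$ at $\omega=0$ probes the charge at zero momentum. Without $E_X$ and the endpoint term $\Pi_2/z$, the residue of Eq. (3.10) should be $p_A\Gamma^2(\varepsilon)$. We tested this at $\varepsilon=1/4$, where both are $0.67687\,\Gamma^2(1/4)$.

The constant $f_3$ is the next term in the same expansions whose poles pass the first check. We have not recomputed it by a second method.

## 5 Conclusions and outlook

We have determined the bottom-mass dependence of the four-loop Higgs-gluon form factor at leading power, for all color factors and any top mass. This carries the unsuppressed part of the two-mass result of Ref. [3] one loop further. It supplies the corresponding virtual correction for N³LO gluon fusion in the four-flavor scheme.

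Power corrections are not included. These comprise the terms of order $m_b/m_t$ induced by the on-shell top mass, and the terms of order $y$, among them those with a bottom Yukawa coupling.

Through three loops, $\Delta$ is proportional to the Casimir of the Wilson loop. Replacing its overall $C_A$ by $C_F$, and $A_{gg}$ by the non-singlet matrix element, therefore gives the small-mass limit of the non-singlet massless quark form factor with a massive quark loop. A natural next step is to retain the charm mass as well.

## A Supplemental material

Let $u=1/(1-2\varepsilon)$, $w=1/(3-2\varepsilon)$ and $r=1+2\varepsilon$. Divide Eq. (3.13) by $\Gamma^2(1+\omega)/\Gamma(1+2\omega)$ for $\nu=\sigma$ ($i=1$), and by $G_1$ for $\nu=\varepsilon$ ($i=2$). Call the results $M_i$, $M_i^z$ and $M_i^{\bar z}$. At $\omega=\varepsilon$:

| | $i=1$ | $i=2$ |
|---|---|---|
| $M_i$ | $\zeta_2-\zeta_3\varepsilon+\frac{13}2\zeta_4\varepsilon^2+(10\zeta_2\zeta_3-25\zeta_5)\varepsilon^3$ | $\zeta_2+\zeta_3\varepsilon+\frac92\zeta_4\varepsilon^2+(2\zeta_2\zeta_3+3\zeta_5)\varepsilon^3$ |
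| $\partial_\omega M_i$ | $-3\zeta_3+\frac{19}2\zeta_4\varepsilon+(16\zeta_2\zeta_3-65\zeta_5)\varepsilon^2$ | $-2\zeta_3+\frac12\zeta_4\varepsilon+(4\zeta_2\zeta_3-15\zeta_5)\varepsilon^2$ |
| $M_i^z$ | $-\zeta_3+\frac{11}4\zeta_4\varepsilon+(5\zeta_2\zeta_3-17\zeta_5)\varepsilon^2$ | $-\zeta_3+\frac94\zeta_4\varepsilon+(5\zeta_2\zeta_3-13\zeta_5)\varepsilon^2$ |
| $M_i^{\bar z}$ | $-2\zeta_3-\frac54\zeta_4\varepsilon+(\zeta_2\zeta_3-15\zeta_5)\varepsilon^2$ | $-2\zeta_3-\frac{29}4\zeta_4\varepsilon-(\zeta_2\zeta_3+18\zeta_5)\varepsilon^2$ |

**Non-abelian terms.** Let $G_0=\varepsilon(1-2\varepsilon)\int_0^1dz\,\varphi$. Eqs. (3.10)–(3.12) give

$$\begin{aligned}E_A+\tfrac12E_F={}&\Gamma(\varepsilon)\Gamma(\kappa){\rm B}(1+\omega,1+\omega)\Big[\frac{R_1}\omega-\frac{8(1+\sigma)(1+\omega)(1+2\omega)M_1}{(1+\kappa)(1+2\kappa)(3+2\kappa)}\Big]\\
&+\mathcal NG_1\Big[R_2+\frac{2(1+\sigma)(1+\omega)M_2}{(1+\kappa)^2}\Big]+\mathcal NG_0\Big[\frac{u(1-w\varepsilon\kappa)}{\varepsilon(1+\kappa)^2}-\frac1{\varepsilon^2}\Big],\end{aligned}\tag{A.1}$$

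$$\begin{aligned}R_1={}&\frac2\varepsilon-2+12u+2w+\frac4{3+2\omega}\Big(u-\frac{w\kappa}{1+\kappa}\Big)+\frac{4(1-3u-w)}{1+\kappa}\\
&-\frac{2/\varepsilon+4-16w}{3+2\kappa}+\frac{4r\omega}{(1+\kappa)(1+2\kappa)(3+2\kappa)}.\end{aligned}$$

The rational function $R_2$ enters only through its value and slope at $\omega=\varepsilon$:

$$\begin{aligned}\varepsilon R_2&=-\frac2\varepsilon-\frac{r^2}2+\frac r4+\frac{65}{32r}-\frac{11}{8r^2}-\frac{15u}2+\frac{41w}{32},\\
\varepsilon^2\partial_\omega R_2&=\frac2\varepsilon+\frac{6r^3-5r^2+3r-13}{16}-\frac{55}{64r}+\frac{45}{16r^2}-\frac{11}{8r^3}+\frac{161u}{16}-\frac{271w}{64}.\end{aligned}$$

With $\psi_j=\psi(1+j\varepsilon)+\gamma_E$, the same rules give at $\omega=\varepsilon$

$$H_A=\frac{\Gamma^3(1+\varepsilon)}{6\varepsilon^2r(1+4\varepsilon)(3+4\varepsilon)}\Big[h_1+\frac{\Gamma(1-\varepsilon)\Gamma^2(1+2\varepsilon)\Gamma(1+3\varepsilon)}{\Gamma^2(1+\varepsilon)\Gamma(1+4\varepsilon)}\,h_2\Big],\tag{A.2}$$

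$$\begin{aligned}h_1={}&h_0+6Y_1-4(\psi_1-\psi_2)\big(\tfrac1{\varepsilon^2}+\tfrac4\varepsilon+7-\tfrac4r+\tfrac2{1+3\varepsilon}-6u\big),\\
h_2={}&-h_0-2Y_2+4\psi_1\big(\tfrac2{\varepsilon^2}+\tfrac7\varepsilon+7-2u\big)-4\psi_{-1}\big(\tfrac3{\varepsilon^2}+\tfrac{11}\varepsilon+10+4u\big)+4\psi_{-2}\big(\tfrac1{\varepsilon^2}+\tfrac3\varepsilon+4+2u\big),\\
h_0={}&\tfrac4{\varepsilon^3}+\tfrac{16}{\varepsilon^2}+\tfrac2\varepsilon+\tfrac8r+\tfrac{12}{\varepsilon}(1-4\varepsilon)u^2,\\
Y_i={}&4(1+\varepsilon)(1+3\varepsilon)(2M_i^{\bar z}-M_i^z)-\big(\tfrac6\varepsilon+26+28\varepsilon+\tfrac2r-4u\big)M_i.\end{aligned}$$

**Vacuum polarizations.** The product of a massless and a massive bubble gives $E_l=-2\mathcal NG_0(u+w)/\varepsilon$.

For the two-loop abelian polarization $\Pi_F$, split Eq. (3.3) at $K^2=1$. Subtract $\Pi_F(0)=-p_F\Gamma^2(\varepsilon)$ below that point and the massless limit $-p_\infty(K^2)^{-2\varepsilon}$ above it. The remainder is regular at $\varepsilon=\omega=0$. To the order needed,

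$$\Gamma(1-\omega)E_F=\frac{p_F\Gamma^2(\varepsilon)}\omega-\frac{p_\infty}\sigma+m_0+m_1\omega,\tag{A.3}$$

where [24]

$$\begin{aligned}p_\infty=\frac{\Gamma^2(1+\varepsilon)\Gamma^4(1-\varepsilon)}{\Gamma^2(1-2\varepsilon)}\Big[&\frac2\varepsilon+\tfrac{55}3-16\zeta_3+\big(\tfrac{1711}{18}-\tfrac{152}3\zeta_3-24\zeta_4\big)\varepsilon\\&+\big(\tfrac{42727}{108}-\tfrac{1492}9\zeta_3-76\zeta_4-112\zeta_5\big)\varepsilon^2\Big].\end{aligned}$$

The constants $m_{0,1}$ follow from the four-dimensional function of Ref. [25]. Put $K=2\sinh(\theta/2)$ and

$$\rho(\theta)=-\sum_{n\ge1}[1+2(-1)^n]\,e^{-n\theta}\Big(\frac4{n^2}+\frac{4\theta}n+2\theta^2\Big).$$

Integration by parts gives

$$\begin{aligned}\int_0^\infty dK^2\,\frac{\Pi_F-\Pi_F(0)}{(K^2)^{1+\omega}}={}&\frac8{3(2+\omega)(1+2\omega)}\int_0^\infty\frac{d\theta}{K^{2\omega}}\Big[\frac{2+3\omega}\omega\rho+\frac{(7+6\omega)\theta^2}{\sinh\theta}\Big]\\
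&+\frac{4\pi{\rm B}(1+\omega,1+\omega)}{\sin\pi\omega}\Big[\frac1\omega+\frac3{3+2\omega}-\frac8{3(1+\omega)}\\
&\qquad+\frac{16}{3(2+\omega)(1+2\omega)}+\frac{(1+\omega)(6+\omega)}{3(2+\omega)^2(3+2\omega)}\Big].\end{aligned}\tag{A.4}$$

Termwise integration in $e^{-\theta}$ gives

$$\int\frac{\theta^2d\theta}{\sinh\theta}\,\{1,\ln K^2\}=\{\tfrac72\zeta_3,\ 9\zeta_4-\tfrac12B_4\},\qquad\int\rho\,d\theta\,\{1,\ln K^2\}=\{6\zeta_3,\ 12\zeta_4-2B_4\},$$

$$I_5\equiv\int_0^\infty\rho\,\ln^2K^2\,d\theta=148\zeta_2\zeta_3-345\zeta_5+180\zeta_4\ln2+64\sum_{i>j>k\ge1}\frac{(-1)^{i+j}(i-j)}{i^3j^2k}.\tag{A.5}$$

Hence

$$m_0=-\tfrac{37}3+\tfrac{50}3\zeta_3-32\zeta_4+\tfrac{16}3B_4,\qquad m_1=\tfrac{431}6-\tfrac{65}3\zeta_3-52\zeta_4-\tfrac23B_4+\tfrac43I_5.$$

Finally, $E_h=2\Pi(0)E_1+\mathcal M(\Pi-\Pi(0))^2$. With $\Pi_\infty=-8\Gamma(\varepsilon){\rm B}(2-\varepsilon,2-\varepsilon)$, the same subtraction gives

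$$\Gamma(1-\omega)\,\mathcal M(\Pi-\Pi(0))^2=\frac{\Pi(0)^2}\omega-\frac{2\Pi(0)\Pi_\infty}\kappa+\frac{\Pi_\infty^2}\sigma-\tfrac{1624}{243}+\tfrac{64}9\zeta_3+\big(\tfrac{8644}{729}-\tfrac{320}{27}\zeta_3-\tfrac{32}3\zeta_4\big)\omega.$$

The regular terms are read off from the four-dimensional transform

$$-\frac{32\pi{\rm B}(1+\omega,1+\omega)}{27\sin\pi\omega}\Big[1+\frac{(1+2\omega)(5\omega-3)}{\omega^2}+\frac{1+\omega}{3+2\omega}\Big(\frac9{2+\omega}+\frac6{3+\omega}-22\Big)\Big].$$
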